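\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\bz}{\mathbb Z}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\PMap}{\mathrm{PMap}}
\newcommand{\QMap}{\mathrm{QMap}}
\newcommand{\BMap}{\mathrm{BMap}}
\newcommand{\TMap}{\mathrm{TMap}}
\newcommand{\uf}{H^{\mathrm{uf}}}
\newcommand{\ab}{^{\mathrm{ab}}}

\newtheorem{Main}{Theorem}
\newtheorem{MCor}[Main]{Corollary}
\newtheorem{Prob}[Main]{Problem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{The abelianization of bounded mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an infinite regular cover, of positive genus, of a closed hyperbolic surface. We study the group of quasiconformal mapping classes of $S$ that move points a bounded distance. Its commutator subgroup is perfect and is generated by multitwists. Its abelianization is an extension of the third uniformly finite homology group of $S$ by the first, up to a kernel of exponent at most two. The part in degree one is the flux of handles. The part in degree three is a coarse version of the Johnson homomorphism, and it is the only obstruction to generation by twists and flows of handles. As an application, the Teichm\"uller modular group of the Schwarz P surface, which has a single end, virtually surjects onto the integers.
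\end{abstract}

\maketitle

\section{Introduction}

All surfaces in this article are oriented, and all homeomorphisms preserve orientation. A \emph{handle} is an embedded one-holed torus.

The pure mapping class group $\PMap(S)$ of a finite-type surface of genus at least three is generated by Dehn twists and is perfect. Aramayona, Patel, and Vlamis \cite{APV} showed how this fails in infinite genus. A pure mapping class may carry handles from one end to another. This flux accounts for every homomorphism $\PMap(S)\to\bz$, and its kernel is the closure of the group generated by Dehn twists. They first conjectured that this closure is perfect. Domat \cite{Domat}, with Dickmann in the one-ended case, found instead an uncountable rational vector space in its abelianization, and \cite{APV} poses the problem of computing the abelianizations.

Domat's examples are infinite products of ever higher powers. The mapping classes that act on the Teichm\"uller space of $S$ are the quasiconformal ones, whose distortion is uniformly bounded. Here we take up the conjecture and the problem in the quasiconformal setting. The group generated by twists is now perfect, as conjectured. However, flux is no longer the only invariant.

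Call a complete, connected, noncompact hyperbolic surface $S$ \emph{uniform} if
\begin{enumerate}[(i)]
\item its injectivity radius is bounded below,
\item for some $R$, every ball of radius $R$ contains a handle, and
\item it is quasi-isometric to a finitely generated group or has positive Cheeger constant.
\end{enumerate}
An infinite regular cover of a closed hyperbolic surface is uniform unless it is planar.

Let $\QMap(S)$ be the group of mapping classes with a quasiconformal representative, also known as the Teichm\"uller modular group. The \emph{bounded mapping class group} $\BMap(S)$ consists of the classes with a quasiconformal representative $f$ such that $\sup_p d(p,f(p))<\infty$. It is the kernel of the map from $\QMap(S)$ to the quasi-isometry group of $S$, just as $\PMap(S)$ is the kernel of the action on ends. A \emph{bounded multitwist} is a product of left or right Dehn twists about a family of disjoint simple closed geodesics of bounded length. Let $\TMap(S)\le\BMap(S)$ be the subgroup they generate. Finally, let $\uf_k(S)$ be the uniformly finite homology of Block and Weinberger \cite{BW}, with integer coefficients. For a regular cover with deck group $\Gamma$ it equals $H_k(\Gamma,\ell^\infty(\Gamma,\bz))$; see \cite[Proposition A.10]{DL}.

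\begin{Main}\label{thm:main}
Let $S$ be a uniform surface.
\begin{enumerate}
\item The commutator subgroup of $\BMap(S)$ is $\TMap(S)$, and it is perfect.
\item There is an exact sequence
\[
\uf_1(S)\xrightarrow{\ h\ }\BMap(S)\ab\xrightarrow{\ J\ }\uf_3(S)\longrightarrow0 .
\]
\item There is a homomorphism $E\colon\BMap(S)\ab\to\uf_1(S)$ with $E\circ h=-2$.
\end{enumerate}
In particular, $2\cdot\ker h=0$, and $(E,J)\colon\BMap(S)\ab\to\uf_1(S)\oplus\uf_3(S)$ is an isomorphism after inverting $2$.
\end{Main}

The class $h(z)$ is a \emph{handle flow}: it moves handles along the $1$-cycle $z$, in the manner of the handle shifts of Patel and Vlamis \cite{PV}. To construct $J$, label each point of $S$ by a nearby point of a net. Pulling back by $f$ gives a second labelling. Over each triangle of $S$ the two labellings span a prism, and these prisms add up to a $3$-cycle, which is the coarse image of the mapping torus of $f$. This imitates the mapping torus definition of the Johnson homomorphism on the Torelli group \cite{Johnson}.

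Dehn twists and handle shifts always generate a dense subgroup of $\PMap(S)$ \cite{PV}. By Theorem \ref{thm:main}, bounded multitwists and handle flows generate $\BMap(S)$ if and only if $\uf_3(S)=0$. They do not generate it when the deck group is $\bz^3$. We record two further consequences.

\begin{MCor}\label{cor:exact}
Let $S$ be a uniform surface quasi-isometric to a free group, or to the fundamental group of a closed, orientable, aspherical smooth manifold. Then
\[
0\to\uf_1(S)\to\BMap(S)\ab\to\uf_3(S)\to0
\]
is exact.
\end{MCor}

\begin{proof}
It suffices to see that $\uf_1(S)$ has no $2$-torsion. We may compute with bounded simplicial chains on $Y$, where $Y$ is a tree or the universal cover of the manifold. If $2z=\partial c$, then $c$ is a locally finite $2$-cycle mod $2$. The second locally finite homology of $Y$ mod $2$ vanishes unless $Y$ is a plane, where the fundamental class generates it. So $c$ is congruent mod $2$ to a bounded integral cycle $c'$, and $z=\partial\bigl((c-c')/2\bigr)$.
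\end{proof}

When $S$ has one end, there is no nonzero homomorphism $\PMap(S)\to\bz$ \cite{APV}. The surfaces in the next corollary are all homeomorphic and one-ended.

\begin{MCor}\label{cor:hyp}
Let $S$ be a uniform surface quasi-isometric to $\mathbb H^d$, where $d\ge2$.
\begin{enumerate}
\item If $d=3$, then $\BMap(S)\ab\cong\bz$.
\item If $d=2$ or $4$, then $\BMap(S)\ab$ is the group of integer-valued Lipschitz functions on a net in $\mathbb H^d$, modulo bounded functions.
\item If $d\ge5$, then $\BMap(S)$ is perfect.
\end{enumerate}
\end{MCor}

\begin{proof}
Give $\mathbb H^d$ a cocompact triangulation. By Poincar\'e duality, $\uf_k(S)$ is the cohomology of bounded integral cochains in degree $d-k$. This is $\bz$ in degree $0$, and it is the group in (2) in degree $1$. In degree at least $2$, a bounded integral cocycle has a bounded real primitive $b$ \cite{Mineyev} and an integral primitive $b_0$. Write $b_0-b=\delta u$. Then $b_0-\delta\lfloor u\rfloor$ is a bounded integral primitive, so the cohomology vanishes. Now apply Corollary \ref{cor:exact}.
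\end{proof}

The invariant $J$ also gives information about the whole modular group.

\begin{Main}\label{thm:modular}
Let $S$ be a uniform surface whose fundamental class vanishes in $\uf_2(S)$. Then $J$ extends to a crossed homomorphism $\QMap(S)\to\uf_3(S)$. If $\uf_3(S)\cong\bz$, then a subgroup of index at most two in $\QMap(S)$ surjects onto $\bz$.
\end{Main}

This applies to the conformal structure of the Schwarz P surface, the preimage in $\mathbb R^3$ of a separating surface of genus three in the $3$-torus.

Both theorems rest on a structural result. In Section \ref{sec:prelim} we cut a surface into pieces indexed by the vertices of a graph $X$, and call the result a \emph{quilt}. We give each piece a \emph{tail}, an infinite reservoir of handles. Let $G(F)$ be the group of bounded homeomorphisms of a quilt $F$, and let $\Lambda(F)$ be the subgroup generated by those supported on disjoint unions of bounded regions.

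\begin{Main}\label{thm:structure}
Let $X$ be any infinite connected graph of bounded valence, and let $F$ be a quilt with tails over $X$. Then $J$ induces an isomorphism $G(F)/\Lambda(F)\to\uf_3(X)$.
\end{Main}

The idea of the proof is that two quilts which differ only in widely separated places are homeomorphic, and canonically so modulo $\Lambda$. By changing a quilt in widely separated places finitely many times, we bring it to a standard form that depends only on a $2$-cycle. The same procedure converts a homeomorphism into a $3$-cycle.

For mapping class groups, the closest earlier computations we know are those of \cite{APV} and the abelianization of the surface Houghton groups \cite{ABKL}. Both are governed by flux. Our other model is the theory of quantum cellular automata modulo circuits, which has a flux in degree one \cite{FH} and further examples in dimension three \cite{HFH}, and has been related to coarse homology in \cite{JY,Ludewig}. From it we borrow the language of layers and gates, the argument by commuting copies in Corollary \ref{cor:stable}, and the strategy of adding ancillas and then removing them \cite{FHH}. The degrees $1$ and $3$ are the ones suggested by the Madsen--Weiss theorem \cite{MW}, since the homotopy of the Madsen--Tillmann spectrum below degree $2$ lies in degrees $0$ and $-2$. None of these results is used in the proofs.

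We do not compute the abelianization of $\PMap(S)$ itself, which is the problem as posed in \cite{APV}. Theorem \ref{thm:main} also leaves one question open.

\begin{Prob}
Determine the kernel of $h$ when $\uf_1(S)$ has $2$-torsion.
\end{Prob}

\section{Preliminaries}\label{sec:prelim}

Fix an infinite connected graph $X$ of bounded valence. We identify $X$ with its vertex set, give it the path metric, and fix a total order on it. The $r$-neighborhood of $A\subset X$ is $N_r(A)$. The word \emph{bounded} always means bounded independently of the location in $X$. There are finitely many triangulated configurations of any given size. So whenever we make a topological choice in each of infinitely many bounded configurations, we can and do make it with bounded complexity.

\subsection{Uniformly finite homology}

Let $C_k$ be the group of formal integral sums of oriented simplices $[x_0,\dots,x_k]$, with $x_i\in X$, in which the coefficients and the diameters of the simplices are bounded. The symbol is alternating, and is zero if a vertex is repeated. The homology of $C_*$ is $\uf_*(X)$. It is a quasi-isometry invariant \cite{BW}.

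For every $D$, the set $X$ can be partitioned into finitely many $D$-separated sets. We call a set \emph{sparse} if it is $D$-separated, where $D$ is large compared with the constants chosen so far. A set is \emph{$r$-scattered} if it is a union of sets of bounded diameter at pairwise distance greater than $r$. Given $\rho$ and $r$, if $Z$ and $Z'$ are sparse then $N_\rho(Z\cup Z')$ is $r$-scattered.

For sparse $Z$, a chain is \emph{carried by} $N_\rho(Z)$ if each of its simplices lies in one ball $N_\rho(z)$ with $z\in Z$. Coning to the centers of the balls proves the following.

\begin{Lem}\label{lem:cone}
A cycle of positive degree carried by $N_\rho(Z)$ is the boundary of a chain carried by $N_\rho(Z)$, with the same bound on its coefficients. \qed
\end{Lem}

\subsection{Quilts}

Let $L_1\cup L_2\cup\cdots$ be a chain of two-holed tori with a shift-invariant triangulation. A \emph{tail} is a copy of $L_m\cup L_{m+1}\cup\cdots$.

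\begin{Def}
A \emph{quilt} over $X$ is a piecewise linear (PL) surface $F$ without boundary, written as a union of closed subsurfaces $F_x$, $x\in X$, called \emph{pieces}. The pieces have disjoint interiors, and no point lies in four of them. Either all pieces are compact, or each is the union of a compact part and one tail. For $A\subset X$, let $F[A]$ be the subsurface $\bigcup_{x\in A}F_x$. We require that there be an $n\ge1$, a bound on the \emph{complexity} of $F$, such that:
\begin{enumerate}
\item The compact part of each piece comes with a triangulation, and these triangulations can be subdivided to agree along their intersections, using at most $n$ triangles in each. Each tail starts at some $L_m$ with $m\le n$.
\item $F_x\cap F_y=\emptyset$ if $d(x,y)>n$.
\item If $d(x,y)\le1$, then $F_x\cup F_y$ lies in one component of $F[N_n(x)]$.
\end{enumerate}
\end{Def}

Pieces need not be connected. The \emph{strata} of $F$ are the pieces, the compact $1$-manifolds $F_{xy}=F_x\cap F_y$, called \emph{seams}, and the finite sets $F_{xyz}$ of \emph{triple points}. We take them to be subcomplexes of the pieces containing them. We regard $F$ as glued abstractly from its strata, so the same stratum may occur in different quilts. Two quilts \emph{agree at} $x$ if they have the same piece at $x$, with the same triangulation and tail, divided in the same way into strata.

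A triple point around which $F_x,F_y,F_z$ occur in counterclockwise order determines the simplex $[x,y,z]$. The sum of these simplices is the \emph{fundamental cycle} $[F]\in C_2$. It is a cycle because each arc of a seam has two ends of opposite signs.

\subsection{Bounded homeomorphisms}

A PL homeomorphism $f\colon F\to F'$ between quilts is \emph{bounded} if there is an $m$ such that:
\begin{enumerate}[(B1)]
\item $f(F_x)\subset F'[N_m(x)]$ for all $x$.
\item For $j\ge m$, it maps the copy of $L_j$ in $F_x$ onto the copy of $L_{j+a(x)}$ in $F'_x$ by the shift, where $|a(x)|\le m$.
\item Elsewhere it is simplicial for subdivisions with at most $m$ triangles in each piece.
\end{enumerate}
Bounded homeomorphisms form a groupoid, on which $a(f)=\sum a(x)[x]\in C_0$ is additive. If there are no tails, we set $a=0$. The group of bounded automorphisms of $F$ is $G=G(F)$, and $G^0$ is the kernel of $a$ on $G$.

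A \emph{layer} is an element of $G$ that is the identity outside a union of disjoint subsurfaces, called \emph{gates}. The gates are required to be subcomplexes of one bounded subdivision, and to lie over subsets of $X$ of bounded diameter. Let $\Lambda$ be the group generated by all layers, and $T$ the group generated by the layers in $G^0$. Conjugation by bounded homeomorphisms preserves layers, so both groups are normal.

We say that $f\colon F\to F'$ is \emph{supported in} $W\subset X$ if $F$ and $F'$ agree outside $W$ and $f$ is the identity on $F[X\ssm W]$. An automorphism supported in an $n$-scattered set is a layer. Conversely, by sorting its gates, we can write any layer as a finite product of layers supported in sets $N_\rho(Z)$. Here $\rho$ depends only on the given layer, and the sets $Z$ are as sparse as we like.

\subsection{Uniform surfaces as quilts}\label{sec:uniform}

Let $S$ be uniform. Choose a geodesic triangulation whose triangles range over a compact set of shapes. Parametrize the triangles affinely in the hyperboloid model, so that geodesic segments are PL. Let $X$ be a maximal $D$-separated set of vertices in the $1$-skeleton. Assign each vertex to a nearest point of $X$, breaking ties by the order. Let $S_x$ be the union of the dual cells of the vertices assigned to $x$, and join $x$ to $y$ when $S_x$ meets $S_y$. This makes $S$ a quilt with compact connected pieces, over a graph quasi-isometric to $S$. For $D$ large, the interior of each $S_x$ contains a handle $H_{x,0}$.

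\begin{Lem}\label{lem:qc}
Let $S$ be a uniform surface.
\begin{enumerate}
\item Every quasiconformal homeomorphism of $S$ is isotopic to, and at bounded distance from, a PL homeomorphism satisfying (B3), and conversely.
\item A PL homeomorphism that satisfies (B3) and is isotopic to the identity lies in $T(S)$.
\item The image of $T(S)$ in $\BMap(S)$ is $\TMap(S)$, and this group is perfect.
\end{enumerate}
Consequently $\BMap(S)/\TMap(S)=G(S)/T(S)$.
\end{Lem}

\begin{proof}
(1) Take the Douady--Earle representative \cite{DE}. It is a diffeomorphism at bounded distance from the given map. By conformal naturality and compactness, it and its inverse have bounded derivatives of each order. Take a fine regular subdivision of the triangulation, and join the images of its vertices by geodesics. This gives a second geodesic triangulation, whose overlay with the first is a bounded subdivision of both, and hence the required PL map. Conversely, given (B3), isotopies preserving the triangles put both subdivisions into finitely many standard forms. The simplicial map is then bi-Lipschitz.

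(2) Let $f$ be such a map, and let $\tilde f$ be the lift to $\mathbb H^2$ that commutes with the deck group. It is a quasi-isometry fixing the limit set, which is the whole circle by (i) and (ii). So $\tilde f$ moves points a bounded distance.

Each $H_{x,0}\cup f(H_{x,0})$ lies in a connected $\pi_1$-injective subsurface of bounded size, in which the two embeddings of the handle are isotopic. These subsurfaces are disjoint as $x$ ranges over a maximal sparse set $Z$. After composing with a layer that is isotopic to the identity, we may assume that $f$ fixes $H_{x,0}$ pointwise for $x\in Z$. On each lift of such a handle, $\tilde f$ agrees with a deck transformation that centralizes a nonabelian group, so it is the identity there.

Remove the interiors of these handles to get $S'$. Choose a spanning forest of bounded depth in the dual graph of $S'$, rooted at $\partial S'$. Each remaining dual edge extends along the forest to an arc with endpoints on $\partial S'$. After pushing these arcs apart, we have a family $\mathcal A$ of disjoint bounded arcs that cuts $S'$ into bounded disks. For $\alpha\in\mathcal A$, the arcs $f(\alpha)$ and $\alpha$ are homotopic rel endpoints in $S$, and hence in $S'$.

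Make $f(\mathcal A)$ transverse to $\mathcal A$. In the universal cover, every interior intersection point lies within bounded distance of a bigon, possibly with one corner at a common endpoint. So it lies within bounded distance of an innermost bigon, which embeds in $S'$ \cite[Section 1.2]{FM}. Define a round as follows: sort the innermost bigons into finitely many sparse families, and with one layer for each family remove those of its bigons that are still present. This creates no intersection points. Arcs are only pushed alongside arcs that they already meet, so the distance bound above persists. Near each surviving intersection point, at least one intersection point disappears in each round. So after finitely many rounds none remain. One more layer makes $f$ the identity near $\mathcal A$, and then $f$ is itself a layer.

(3) A layer is a product of layers whose gates are widely separated connected subsurfaces of genus at least three, with finitely many models for the gate and its homeomorphism. The mapping class group of such a gate is generated by Dehn twists and is perfect \cite[Chapters 4 and 5]{FM}. So the class of the layer is a product of bounded multitwists, and also a product of commutators of layers. Conversely, a bounded multitwist is a finite product of multitwists about widely separated curves, and these are represented by layers.
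\end{proof}

\section{Labels and homomorphisms}\label{sec:labels}

The \emph{label} of a point $p$ in a quilt $F$ is the least $x$ with $p\in F_x$. We denote it by $\lambda_F(p)$.

Let $\lambda,\mu\colon F\to X$ be maps at bounded distance from each other. In our applications they are obtained from label maps by composing with homeomorphisms or quasi-isometries, and they equal $x$ far out in the tail of $F_x$. Call a bounded triangulation \emph{fine} if $\lambda$ and $\mu$ are constant on its open simplices, and each takes at most three values on every closed triangle. Fine triangulations exist in our applications: take a triangulation in which all the pieces involved are subcomplexes, and subdivide it barycentrically.

Order the vertices of a fine triangulation, and let $\phi$ be its fundamental cycle. Define the prism operator by
\[
P(v_0,\dots,v_k)=\sum_i(-1)^i[\lambda v_0,\dots,\lambda v_i,\mu v_i,\dots,\mu v_k],
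\]
so that $\partial P+P\partial=\mu_*-\lambda_*$. Set
\[
j(\lambda,\mu)=P\phi\in C_3/\partial C_4,\qquad
e(\lambda,\mu)=\sum_\sigma(-1)^{\dim\sigma}[\lambda\sigma,\mu\sigma]\in C_1/\partial C_2,
\]
where $\sigma$ runs over the open simplices.

\begin{Lem}\label{lem:labels}
The classes $j(\lambda,\mu)$ and $e(\lambda,\mu)$ and the cycle $\lambda_*\phi$ do not depend on the ordered fine triangulation. Moreover $(\lambda_F)_*\phi=[F]$, and
\[
j(\lambda,\mu)+j(\mu,\nu)=j(\lambda,\nu),\qquad e(\lambda,\mu)+e(\mu,\nu)=e(\lambda,\nu).
\]
\end{Lem}

\begin{proof}
It suffices to compare $\phi$ with the fundamental cycle $\phi'$ of a bounded subdivision, ordered in any way. We have $\phi'-\phi=\partial b$, where $b$ is a bounded chain of affine $3$-simplices, each contained in a triangle. Each of these simplices has at most three labels, so $\lambda_*b=\mu_*b=0$. Therefore $\lambda_*\phi'=\lambda_*\phi$ and $P\phi'-P\phi=-\partial Pb$. The sum defining $e$ is unchanged by subdivision, by additivity of the Euler characteristic.

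In a barycentric subdivision, only the triangles at triple points contribute to $(\lambda_F)_*\phi$. Those at a triple point $v$ contribute
\[
[\lambda_Fv,x,y]+[\lambda_Fv,y,z]+[\lambda_Fv,z,x]=[x,y,z].
\]
The two sides of the identity for $e$ differ by the boundary of $\sum(-1)^{\dim\sigma}[\lambda\sigma,\mu\sigma,\nu\sigma]$. For $j$ they differ, up to sign, by the boundary of the image of $\phi$ under
\[
(v_0,v_1,v_2)\mapsto\sum_{i\le k}(-1)^{i+k}[\lambda v_0,\dots,\lambda v_i,\mu v_i,\dots,\mu v_k,\nu v_k,\dots,\nu v_2].\qedhere
\]
\end{proof}

\begin{Prop}[Definition of $J$ and $E$]\label{prop:JE}
For a bounded homeomorphism $f\colon F\to F'$, put $J(f)=j(\lambda_F,\lambda_{F'}f)$ and $E(f)=e(\lambda_F,\lambda_{F'}f)$. Both are additive under composition, and:
\begin{enumerate}
\item $\partial J(f)=[F']-[F]$.
\item If $F=F'$, then $\partial E(f)=-2a(f)$.
\item If the quilts have complexity at most $n$, and $f$ is supported in $N_\rho(Z)$ with $Z$ sparse, then $J(f)$ and $E(f)$ have representatives carried by $N_{\rho+n}(Z)$.
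\item $J$ vanishes on $\Lambda$, and $E$ vanishes on $T$.
\end{enumerate}
\end{Prop}

\begin{proof}
Additivity and (1) follow from Lemma \ref{lem:labels}.

For (2), cut the tail of $F_x$ after $L_m$, with $m$ large. The coefficient of $[x]$ in $\partial E(f)$ is $\chi_c(f^{-1}\lambda_F^{-1}x)-\chi_c(\lambda_F^{-1}x)$, computed on the truncated sets, where $\chi_c$ is the alternating count of open simplices. The map $f$ identifies the first set with $\lambda_F^{-1}x$ cut after $L_{m+a(x)}$. Each $L_j$ contributes $-2$, which gives (2).

For (3), the two labellings agree on $F[X\ssm N_\rho(Z)]$, so the simplices there contribute nothing. For $z\in Z$, the map $f$ fixes the boundary of $F[N_\rho(z)]$, and so carries this subsurface onto $F'[N_\rho(z)]$. Both labellings take values in $N_{\rho+n}(z)$ on it. Finally, (4) follows from (1)--(3) and Lemma \ref{lem:cone}.
\end{proof}

Next we construct the handle flows.

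\begin{Prop}[Definition of $h$]\label{prop:h}
Let $F$ be a quilt with tails.
\begin{enumerate}
\item $\Lambda/T$ is central in $G/T$.
\item There is a surjective homomorphism $h\colon C_1/\partial C_2\to\Lambda/T$ with $a\circ h=\partial$ and $E\circ h=-2$.
\item $G=G^0\Lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $n$ bound the complexity of $F$. We repeatedly use the following remark: two automorphisms that are supported in the same $n$-scattered set and have the same value of $a$ are equal modulo $T$.

(1) Given $f\in G$, the remark applies to $t$ and $ftf^{-1}$ whenever $t$ is supported in $N_\rho(Z)$ with $Z$ sparse compared with $\rho$ and $f$. Such elements $t$ generate $\Lambda$.

(2) Let $c\in C_1$ have simplices of diameter at most $\rho$. Write $c=\sum c_x$, where $c_x$ consists of the terms with least vertex $x$. The tails over $N_\rho(x)$ lie in one component of $F[N_{\rho+n}(x)]$, and the coefficients of $\partial c_x$ sum to zero. By the classification of compact surfaces, there is an automorphism $t_x$ supported in $N_{\rho+n}(x)$ with $a(t_x)=\partial c_x$. Take $t_x=1$ if $c_x=0$. Partition $X$ into sparse sets $Z_1,\dots,Z_k$, and let $h(c)$ be the product of the layers $\prod_{x\in Z_i}t_x$. By (1), refining the partition does not change $h(c)$. By the remark, $h(c)$ does not depend on $\rho$ or the $t_x$, and is additive in $c$. Clearly $a(h(c))=\partial c$.

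If $c$ is carried by $N_\rho(Z)$ with $Z$ sparse, then $h(c)$ has a representative supported in $N_{3\rho+n}(Z)$. This has three consequences. First, $h(c)=1$ if such a $c$ is a cycle, so $h$ vanishes on $\partial C_2$. Second, $E(h(c))+2c$ is a cycle to which Lemma \ref{lem:cone} applies. As every chain is a finite sum of such chains $c$, we get $E\circ h=-2$. Third, suppose that $t$ is supported in $N_\rho(Z)$. By Proposition \ref{prop:JE}, the coefficients of $a(t)$ sum to zero on each ball. So $a(t)=\partial c$ with $c$ carried by $N_\rho(Z)$, and $t=h(c)$ by the remark. Hence $h$ is surjective.

(3) For $f\in G$ we have $2a(f)=\partial c$ with $c\in C_1$. The simplices with odd coefficient in $c$ form a locally finite graph with even valences. It is an edge-disjoint union of circuits and bi-infinite paths. Orienting them gives an integral cycle $c'\equiv c$ mod $2$ with coefficients $0,\pm1$. So $a(f)=\partial\bigl((c-c')/2\bigr)$, which lies in $a(\Lambda)$ by (2).
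\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

In this section all quilts have tails. For bounded homeomorphisms $f,g\colon F\to F'$, write $f\equiv g$ if $g^{-1}f\in\Lambda(F)$. This relation is compatible with composition.

\begin{Lem}\label{lem:glue}
Let $F$ and $F'$ have complexity at most $n$ and agree outside $N_\rho(Z)$, where $Z$ is sparse. Then there is a bounded homeomorphism $F\to F'$ supported in $N_{\rho+n}(Z)$.
\end{Lem}

\begin{proof}
Fix $z\in Z$ and put $B=N_\rho(z)$. Since $B$ is connected, $F[B]$ lies in one component $C$ of $F[N_n(B)]$. Define $C'\subset F'$ in the same way. A component of $F[N_n(B)\ssm B]$ lies in $C$ exactly when it contains part of a seam $F_{xy}$ with $y\in B$. This condition is the same for $F$ and $F'$. So $C$ and $C'$ are connected surfaces with the same boundary, and their tails are indexed by the same nonempty set. Cut the tails at bounded depths so that the remaining compact surfaces have equal genus. These surfaces are homeomorphic by a map that is the identity on $\partial C$ and extends over the tails by shifts. Do this for every $z$, and extend by the identity.
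\end{proof}

A \emph{local family} is a family of quilts $F(\xi)$ indexed by a product $\prod_{x\in X}\Xi_x$ of finite sets, with the following properties. The complexities have a common bound $n$. There is a $\rho$ such that $F(\xi)$ and $F(\eta)$ agree at $x$ whenever $\xi$ and $\eta$ agree on $N_\rho(x)$.

Let $\Delta(\xi,\eta)=\{x:\xi_x\ne\eta_x\}$. A \emph{transport} for the family is a system of $\equiv$-classes $\tau(\xi,\eta)\colon F(\xi)\to F(\eta)$ such that
\begin{enumerate}[(T1)]
\item $\tau(\eta,\zeta)\tau(\xi,\eta)=\tau(\xi,\zeta)$, and
\item for some $r$, every $\tau(\xi,\eta)$ has a representative supported in $N_r(\Delta(\xi,\eta))$.
\end{enumerate}

\begin{Lem}\label{lem:transport}
Every local family has a unique transport. It satisfies (T2) with $r=\rho+n$.
\end{Lem}

\begin{proof}
Partition $X$ into sparse sets $Z_1,\dots,Z_k$. Join $\xi$ to $\eta$ by an edge if $\Delta(\xi,\eta)$ lies in a single $Z_i$. The resulting graph is a product of $k$ complete graphs. It becomes simply connected when we fill in the triangles that involve one factor and the squares that involve two.

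Lemma \ref{lem:glue} assigns to each oriented edge a homeomorphism supported in $N_{\rho+n}(\Delta(\xi,\eta))$. We assign inverse maps to opposite orientations. The composite around a triangle or square is an automorphism supported in some $N_{\rho+n}(Z_i\cup Z_j)$. This set is $n$-scattered, so the composite is a layer. The class of the composite along a path therefore depends only on its endpoints, and this defines $\tau$. The path that changes one factor at a time gives (T2).

By (T2), two transports agree whenever $\Delta(\xi,\eta)$ is sufficiently sparse. By (T1) they agree always.
\end{proof}

Uniqueness implies that transport is \emph{natural}. Namely, suppose that $\theta$ is a map between index sets such that $\theta(\xi)_x$ depends only on $\xi$ in a bounded neighborhood of $x$. Then $\tau(\theta\xi,\theta\eta)$ is the transport of the family $F(\theta\xi)$.

We now define standard quilts. Make the following choices once and for all.
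\begin{enumerate}[(a)]
\item For each triple in $X$ and each integer $k$, choose a set of $|k|$ triple points, all with the sign of $k$.
\item For each pair $\{x,y\}$ and each finite signed set with total sign zero, choose an oriented $1$-manifold with that boundary. It consists of arcs, together with one circle if $x$ and $y$ are adjacent in $X$. Each component has three edges.
\item For each $x$ and each closed oriented triangulated $1$-manifold, choose a connected triangulated surface with that boundary and one tail. Its complexity is to be bounded in terms of the number of boundary edges.
\end{enumerate}
A cycle $z\in C_2$ determines triple points by (a). Since $\partial z=0$, these determine seams by (b), and the seams determine pieces by (c). The result is a quilt $Q(z)$ with $[Q(z)]=z$. Its piece at $x$ depends only on $z$ near $x$.

We also need to standardize part of a quilt. Fix $n$, let $F$ have complexity at most $n$, and let $B\subset X$. Construct $F^B$ in three steps.
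\begin{itemize}
\item For each triple meeting $B$, replace $F_{xyz}$ by the set in (a) with the same signed count.
\item Replace $F_{xy}$ by the $1$-manifold in (b) with the resulting boundary if $x,y\in N_n(B)$, or if $x,y\in N_{2n}(B)$ are adjacent.
\item For $x\in N_{2n}(B)$, replace $F_x$ by the surface in (c) with the resulting boundary.
\end{itemize}
Every stratum whose boundary is changed is itself replaced, so this defines a surface.

To check the connectivity condition, consider a path in $F$ that crosses from $F_x$ to $F_y$ through a replaced seam. A geodesic of $X$ from $x$ to $y$ lies in $N_{2n}(B)$. In $F^B$ the pieces along it are connected, and consecutive ones share a circle. The path can therefore be rerouted within distance $n$ of its old labels. So $F^B$ is a quilt whose complexity is bounded in terms of $n$. Its piece at $x$ depends only on $F$ and $B$ near $x$, and
\begin{equation}\label{eq:standard}
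F^\emptyset=F,\qquad F^X=Q([F]).
\end{equation}

Let $z\in C_2$ be a cycle. The chains $c\in C_3$ with coefficients and diameters at most $m$ form a product of finite sets over $X$, if we assign each simplex to its least vertex. They index a local family $c\mapsto Q(z+\partial c)$. Let
\[
\tau_z(c)\colon Q(z)\to Q(z+\partial c)
\]
be the transport from $0$ to $c$. By naturality it does not depend on $m$. It has a representative supported within distance $r$ of the simplices of $c$, where $r$ depends only on the bounds for $z$ and $c$.

\begin{Lem}\label{lem:tau}
For $c,c'\in C_3$ and $w\in C_4$:
\begin{enumerate}
\item $\tau_{z+\partial c}(c')\,\tau_z(c)=\tau_z(c+c')$;
\item $\tau_z(\partial w)=1$;
\item $J(\tau_z(c))=c$ in $C_3/\partial C_4$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from (T1) and naturality under $c'\mapsto c+c'$. For (2), pull the family back by $w\mapsto\partial w$. The resulting family is constant, so its transport is the identity.

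For (3), write $c=c_1+\dots+c_k$ by sorting least vertices into sparse sets $Z_i$. The partial sums obey the same bounds as $c$. By (1), $\tau_z(c)$ is a composite of maps $f_i$ supported in $N_r(Z_i)$, with $\partial J(f_i)=\partial c_i$. Here $r$ and the complexities of the quilts do not depend on the partition. By Proposition \ref{prop:JE}(3) and Lemma \ref{lem:cone}, the cycle $J(f_i)-c_i$ is a boundary.
\end{proof}

The last ingredient is that every automorphism arises by transport.

\begin{Lem}\label{lem:hybrid}
Let $f\in G(F)$. There is a local family $F(A)$, indexed by the subsets $A\subset X$, such that $F(\emptyset)=F(X)=F$ and $\tau(\emptyset,X)$ is the class of $f$.
\end{Lem}

\begin{proof}
After composing $f$ with layers supported in disks, we may assume that the union of the seams is transverse to its preimage under $f$. In particular, neither of these graphs contains a triple point of the other. For $A\subset X$, divide the surface $F$ into new pieces. The new piece at $x$ is
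\[
F[A]\cap f^{-1}(F_x)\quad\text{if }x\in A,\qquad
F_x\cup\bigl(F[A]\cap f^{-1}(F_x)\bigr)\quad\text{if }x\notin A .
\]
At a crossing of the two graphs, the new pieces form at most three sectors: there can be three only if exactly one side of the old seam lies in $F[A]$. At any other point there are also at most three sectors. So the new pieces are subsurfaces, and no point lies in four of them.

The piece at $x$ contains all but a bounded part of the tail of $F_x$. Labels have moved a bounded distance, so the remaining conditions for a quilt hold with a bound independent of $A$. For $A=X$ the pieces are the $f^{-1}(F_x)$.

Fix $m$ large compared with the bounds for $F$ and $f$. If $A$ misses the $m$-neighborhood of the labels of a stratum, that stratum is a stratum of $F$. If $A$ contains this neighborhood, identify the stratum with a stratum of $F$ by means of $f$. Give the remaining pieces bounded triangulations and tails depending only on $A$ nearby. This defines a local family with $F(\emptyset)=F(X)=F$. The identity of the underlying surface induces maps $F(A)\to F(A')$ satisfying (T1) and (T2), so they form the transport. The map from $F(\emptyset)$ to $F(X)$ is $f$.
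\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Proposition \ref{prop:JE}, $J$ induces a homomorphism $G/\Lambda\to\uf_3(X)$. Put $z=[F]$. By \eqref{eq:standard}, transport in the family $B\mapsto F^B$ gives a bounded homeomorphism $s\colon F\to Q(z)$. If $c$ is a $3$-cycle, then $s^{-1}\tau_z(c)s$ is an automorphism of $F$ with $J=c$, by Lemma \ref{lem:tau}. So $J$ is surjective.

Now let $f\in G$, and take the family $F(A)$ of Lemma \ref{lem:hybrid}. Define the partial standardizations, and with them $s$, using a common bound $n$ for this family. Then $(A,B)\mapsto F(A)^B$ is a local family. Apply (T1) and naturality to the square with vertices $A,B\in\{\emptyset,X\}$. We find
\[
sfs^{-1}\equiv\tau'(\emptyset,X),
\]
where $\tau'$ is the transport of the family $A\mapsto Q(z_A)$ and $z_A=[F(A)]$.

Suppose that $A$ and $A'$ differ only on a sparse set $Z$. The cycle $z_{A'}-z_A$ is carried by $N_\rho(Z)$, where $\rho$ and the bound on its coefficients depend only on the family. By Lemma \ref{lem:cone}, it equals $\partial c$ for a chain $c$ with the same properties. So $\tau'(A,A')$ and $\tau_{z_A}(c)$ both have representatives supported in $N_r(Z)$, with $r$ independent of $Z$. If $Z$ is sufficiently sparse, these differ by a layer.

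We can pass from $\emptyset$ to $X$ in finitely many such steps. By Lemma \ref{lem:tau}(1), $sfs^{-1}\equiv\tau_z(c)$ for some cycle $c$. By Lemma \ref{lem:tau}(3), $c$ represents $J(f)$. If $J(f)=0$, then $c$ is a boundary, and $f\in\Lambda$ by Lemma \ref{lem:tau}(2).
\end{proof}

\begin{Cor}\label{cor:stable}
For a quilt $F$ with tails, the group $G^0/T$ is abelian and the sequence
\[
\uf_1(X)\xrightarrow{\ h\ }G^0/T\xrightarrow{\ J\ }\uf_3(X)\longrightarrow0
\]
is exact. The map $E$ sends $G^0/T$ to $\uf_1(X)$, and $E\circ h=-2$.
\end{Cor}

\begin{proof}
By Proposition \ref{prop:h}, $G^0$ surjects onto $G/\Lambda$, and $(G^0\cap\Lambda)/T$ is the image under $h$ of the $1$-cycles. With Theorem \ref{thm:structure}, this gives everything except commutativity.

The kernel of $J$ is central. So the commutator of two elements of $G^0/T$ depends only on their images $c,c'\in\uf_3(X)$. Choose $f\in G^0(F)$ with $J(f)=c$, and $g\in G^0(Q(0))$ with $J(g)=c'$. Both are the identity far out in the tails. Cut off each tail of $Q(0)$ there, remove a disk far out in the corresponding tail of $F$, and glue the two resulting circles. This gives a quilt $F''$ with $[F'']=[F]$. The extensions of $f$ and $g$ by the identity commute, and have the same values of $J$. Both $F$ and $F''$ are boundedly homeomorphic to $Q([F])$. So $c$ and $c'$ have commuting lifts in $G^0(F)$.
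\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:modular}}

It remains to remove the tails. We do so by storing their handles among the handles of $S$. This is the only use of condition (iii).

\begin{Lem}\label{lem:room}
Let $S$ be uniform, and let $X$ be as in Section \ref{sec:uniform}. For all $r$ and $k$ there are an $r$-scattered set $U\subset X$ and an injection $\iota\colon(X\ssm U)\times\{1,\dots,k\}\to U$ such that $d(x,\iota(x,j))$ is bounded.
\end{Lem}

\begin{proof}
If $S$ has positive Cheeger constant, or is quasi-isometric to a non-amenable group, then $X$ has positive Cheeger constant \cite{Kanai}. Let $U$ be a maximal $(r+1)$-separated set. For finite $A\subset X$ we have $|N_s(A)|\ge(1+\epsilon)^s|A|$ with a fixed $\epsilon>0$. So $|N_s(A)\cap U|\ge k|A|$ for some $s$ independent of $A$, and Hall's marriage theorem provides $\iota$.

Otherwise there is a quasi-isometry from $X$ to an infinite amenable group $\Gamma$. By \cite{DHZ}, for every finite $K\subset\Gamma$ and $\epsilon>0$, there is a partition of $\Gamma$ into right translates of finitely many finite sets $P$ with $|KP\mathbin{\triangle}P|<\epsilon|P|$. Use the right-invariant word metric, and take $K$ to be a large ball and $\epsilon$ small. The preimages of the tiles then partition $X$ into sets of bounded diameter. In each of them, the proportion of points within distance $r$ of the complement is at most $1/(k+1)$. Let $U$ consist of all other points, and define $\iota$ inside each set.
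\end{proof}

Choose a disk $D_x$ in the interior of $S_x\ssm H_{x,0}$, and replace each $D_x$ by a tail $L_1\cup L_2\cup\cdots$. Call the resulting quilt $F$, and write $G^0$ and $T$ for its groups. For $j\ge1$, fix a handle $H_{x,j}$ in the interior of the copy of $L_j$ in $F_x$. Let $G'\le G^0$ be the subgroup fixing every $H_{x,j}$ with $j\ge1$ pointwise. Replacing these handles by disks and filling in the ends of the tails recovers $S$. This defines a homomorphism
\[
\pi\colon G'\to G(S)/T(S).
\]
It preserves $J$ and $E$, since the fixed handles contribute to neither.

The map $\pi$ is surjective. Indeed, let $f\in G(S)$, and choose $p_x$ in the interior of $D_x$ with $f(p_x)\ne p_y$ for $x\ne y$. Push $f(p_x)$ to $p_x$ along a bounded arc that misses $p_y$ and $f(p_y)$ for all $y\neq x$. Treating one sparse set at a time, this takes finitely many layers. A further layer makes $f$ the identity on a small disk about each $p_x$. Conjugating by a layer enlarges these disks to the $D_x$, and the resulting map extends over the tails by the identity.

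\begin{Lem}\label{lem:remove}
We have $G^0=G'T$, and $\pi$ is trivial on $G'\cap T$.
\end{Lem}

\begin{proof}
Let $f\in G^0$. Choose $k$ such that $f$ is the identity on every $L_j$ with $j>k$. All homeomorphisms below will have this property. Choose $r$ such that each $H_{x,j}\cup f(H_{x,j})$ lies in the interior of one component of $F[N_r(x)]$. Take $U$ and $\iota$ from Lemma \ref{lem:room}, with $N_r(U)$ an $n$-scattered set. Let $\mathcal H_U$ be the union of the $H_{x,j}$ with $x\in U$ and $0\le j\le k$.

In a compact connected surface, any two families of disjoint parametrized handles of the same size differ by a homeomorphism fixing the boundary. So there is a layer $s\in G^0$, supported in $N_r(U)$, that agrees with $f$ on $\mathcal H_U$. If $f\in G'$, we include the other $H_{x,j}$ with $1\le j\le k$ in these families, and obtain $s\in G'$. Put $g=s^{-1}f$. It fixes $\mathcal H_U$ pointwise.

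For $x\notin U$ and $1\le j\le k$, exchange $H_{x,j}$ with $H_{\iota(x,j),0}$ by a homeomorphism of bounded support that fixes all the other chosen handles pointwise. Sort these exchanges into layers $\sigma_1,\dots,\sigma_l$ that are sparse compared with $g$, and put $\sigma=\sigma_1\cdots\sigma_l$. The set $\sigma(\mathcal H_U)$ contains every $H_{x,j}$ with $1\le j\le k$. Hence $\sigma g\sigma^{-1}\in G'$, which proves that $G^0=G'T$.

Now suppose that $f=t_1\cdots t_m\in G'$, where the $t_i$ are layers in $G^0$. Take $k$ large enough for all the $t_i$. Obtain $t_i'$ from $t_i$ by discarding the gates that meet $F[U]$, and put $t'=t'_1\cdots t'_m$. Then $ft'^{-1}$ is supported in a neighborhood of $U$ whose radius depends only on the $t_i$. We may assume that $r$ was chosen larger than this radius. So $gt'^{-1}=s^{-1}ft'^{-1}$ is a layer, and it fixes $\mathcal H_U$ pointwise. Thus $g$ is a product of layers that fix $\mathcal H_U$ pointwise, and $\sigma g\sigma^{-1}$ is a product of layers in $G'$.

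Let $\mathcal H$ be the union of $\mathcal H_U$ and all $H_{x,j}$ with $j\ge1$. It is fixed pointwise by $g$ and preserved by each $\sigma_i$. So $[\sigma_i,g]$ fixes $\mathcal H$ pointwise, and it is a layer because $\sigma_i$ is sparse. The commutator $[\sigma,g]$ is a product of conjugates of the $[\sigma_i,g]$ by maps preserving $\mathcal H$. It is therefore a product of layers in $G'$. The same follows for $g$, and then for $f=sg$.

Finally, a layer in $G'$ is a product of layers in $G'$ supported in $n$-scattered sets, and these descend to layers of $S$. So $\pi(f)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:remove} and \ref{lem:qc}, the map $\pi$ induces a surjection
\[
G^0/T=G'/(G'\cap T)\longrightarrow G(S)/T(S)=\BMap(S)/\TMap(S)
\]
that commutes with $J$ and $E$. Define $h$ for $S$ by composing with this surjection. By Corollary \ref{cor:stable}, the target is abelian, $J$ maps it onto $\uf_3(X)$ with kernel the image of $h$, and $E\circ h=-2$. Since $\TMap(S)$ is perfect and the quotient by it is abelian, it is the commutator subgroup.
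\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Choose $b\in C_3$ with $\partial b=[S]$, and write $\lambda=\lambda_S$. By Lemma \ref{lem:qc}, a class in $\QMap(S)$ has a representative $f$ satisfying (B3). Choose a quasi-isometry $q$ of $X$ such that $q\lambda$ is at bounded distance from $\lambda f$. The action of $f$ on $\uf_3(X)$ is $q_*$. Put
\[
\widehat J(f)=q_*b-b+j(q\lambda,\lambda f).
\]
This is a cycle, because $\partial j(q\lambda,\lambda f)=[S]-q_*[S]$.

Let $q'$ be another choice, and let $P$ be the prism operator on $C_*$ from $q_*$ to $q'_*$. Modulo boundaries, $q'_*b-q_*b=P[S]$. Ordering the vertices of a fine triangulation by their labels shows that $P[S]=j(q\lambda,q'\lambda)$. So $\widehat J(f)$ is independent of $q$, by Lemma \ref{lem:labels}.

If $g$ is a second homeomorphism, with quasi-isometry $p$, then
\[
j(qp\lambda,\lambda fg)=j(qp\lambda,q\lambda g)+j(q\lambda g,\lambda fg)=q_*j(p\lambda,\lambda g)+j(q\lambda,\lambda f).
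\]
It follows that $\widehat J(fg)=\widehat J(f)+q_*\widehat J(g)$. For bounded $f$ we may take $q$ to be the identity, and then $\widehat J(f)=J(f)$. By Lemma \ref{lem:qc}(2), homeomorphisms isotopic to the identity act trivially and have $\widehat J=0$. So $\widehat J$ descends to $\QMap(S)$.

If $\uf_3(S)\cong\bz$, the kernel of the action has index at most two and contains $\BMap(S)$. On this kernel $\widehat J$ is a homomorphism, and it is surjective by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
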